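\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dist}{\mathrm{dist}}

\title{Unique determination of polyhedral conductivity inclusions by a single band-limited current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\setcounter{secnumdepth}{2}

\begin{abstract}
We study the inverse conductivity problem with one measurement in a ball of $\R^N$, $N\geq 2$. We prove that a polyhedral inclusion and its constant conductivity are uniquely determined by the voltage that any one nonzero band-limited current, for instance the uniform current, produces on an arbitrary open part of the boundary. The inclusion need not be convex or connected, it may have holes, and it may be arbitrarily close to the boundary. For these currents, both geometric restrictions in the 1989 theorem of Friedman and Isakov are thus removed.

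The result follows from a dichotomy that holds for all piecewise constant conductivities on unknown polyhedral partitions. If the current is polynomial on a spherical piece of the boundary, then such a conductivity is either invisible or uniquely determined. We show by examples that invisible conductivities exist and that the assumption on the current cannot simply be dropped.
\end{abstract}

\section{Introduction}\label{intro}

A \emph{conductivity} in a bounded domain $\Omega\subset\R^N$, $N\geq 2$, is a measurable function $\gamma$ bounded between two positive constants. We speak of an \emph{inclusion} when $\gamma=1+(k-1)\chi_D$, where $D$ is a compact subset of $\Omega$ and $k\neq 1$ is a positive constant.

A current density $g$ with zero mean, applied to $\partial\Omega$, induces a potential $u$ which solves
\begin{equation}\label{direct}
\left\{\begin{array}{ll}
\mathrm{div}(\gamma\nabla u)=0 & \text{in }\Omega\\
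\gamma\nabla u\cdot\nu=g & \text{on }\partial\Omega .
\end{array}\right.
\end{equation}
One measurement consists in applying one current and recording the voltage $u$, up to an additive constant, on an open subset $\Gamma$ of $\partial\Omega$. The inverse problem is to recover $D$, and possibly $k$, from these data.

The model experiment of electrical impedance tomography takes place in a disc or a ball, with a trigonometric current pattern or a spherical harmonic as $g$. We call \emph{band-limited} any finite linear combination of these, that is, any current which is the restriction of a polynomial. The simplest one is the \emph{uniform current} $g=\nu\cdot e_1$.

The study of polyhedral inclusions goes back to Friedman and Isakov \cite{Fri-Isa}. They proved that, when $k$ is known, any nontrivial measurement determines $D$ provided
\begin{equation}\label{FI}
D\text{ is a convex polyhedron}\quad\text{and}\quad\mathrm{diam}(D)<\dist(D,\partial\Omega).
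\end{equation}
Much of the later work concerns these two restrictions. Barcel\'o, Fabes and Seo \cite{Bar-Fab-Seo} removed the second one by constructing a special current. Alessandrini and Isakov \cite{Ale-Isa} removed it for convex polygons in the plane, and recovered $k$ as well, under a restriction on the oscillation of the data. Seo \cite{Seo} removed both in the plane, for known $k$, by using two measurements. The stability results follow the same division. Those of \cite{Liu-Tso,Tso} use one measurement and convexity, while that of \cite{Han} allows non-convex polygons and uses two measurements.

Very recently Harrach \cite{Har}, answering a question of \cite{Alb}, proved that a generic current determines every piecewise polynomial conductivity on an unknown polyhedral partition. His classes of conductivities and domains are larger than ours. However, the good currents are obtained by Baire category or by a Gaussian draw, and the argument does not decide whether a given current is good. The band-limited currents are negligible in both senses. To our knowledge it has remained open whether the uniform current through a disc determines a non-convex polygon, and whether the uniform current through a ball of $\R^3$ determines even a convex polyhedron violating \eqref{FI}.

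In this paper we answer these questions, in every dimension. Theorem~\ref{mainincl} states that in a ball any nonzero band-limited current determines both $D$ and $k$, where $D$ is an arbitrary finite union of convex polytopes. The flatness of the faces is essential. For a concentric spherical inclusion, a single spherical harmonic yields one number, which cannot determine both the radius and $k$.

We deduce this from Theorem~\ref{maingeneral}, which concerns all piecewise constant conductivities on polyhedral partitions, and all Lipschitz domains whose connected boundary contains a piece of a sphere on which $g$ is polynomial. It says that two different conductivities can produce the same measurement only if both are invisible. Invisible conductivities do exist, even for the uniform current. Moreover, two concentric cubes with different conductivities may produce the same measurement for a suitable real-analytic current. Both examples are in Proposition~\ref{examples}. We do not treat domains without a spherical piece, and we do not decide whether \eqref{FI} can be removed for \emph{every} current when $k$ is known.

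Our strategy comes from inverse scattering by polyhedral obstacles. There one reflects the solution in a face, follows a path until a new face is met, reflects again, and finally reaches infinity, where the solution is known \cite{Ale-Ron,Liu-Zou}. We use this idea in the form given by Liu, Petrini, Rondi and Xiao \cite{LPRX}, in which the number of reflections along the path is controlled a priori.

Two new points are needed. First, a conductivity interface transmits as well as reflects, so a single potential cannot be continued without running into $\partial\Omega$. Two potentials with the same measurement, however, reflect \emph{into each other} at the boundary of the region where they differ. They can therefore be continued along every path that avoids certain sets of codimension two. This alone is no contradiction when the current is analytic. Second, the spherical piece of the boundary provides one more reflection, the Kelvin transform, which exchanges infinity with the centre. This controls the singularities far away. Travelling far away and back, we find that the potentials have no singularities at all.

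The paper is organized as follows. Section~\ref{prelsec} contains the admissible classes and some elementary lemmas. The results are stated in Section~\ref{resultssec}. The construction just described is carried out in Section~\ref{geomsec}, and the proofs are completed in Section~\ref{proofssec}.

\section{Classes of admissible conductivities and preliminaries}\label{prelsec}

Throughout, $N\geq 2$ and $\Omega\subset\R^N$ is a bounded Lipschitz domain with connected boundary. All functions are real-valued. The open ball with centre $x$ and radius $r$ is $B_r(x)$, and $B_r=B_r(0)$. The segment with endpoints $x$ and $y$ is $[x,y]$.

The reflection in a hyperplane $\Pi$ is denoted by $T_\Pi$. The \emph{chambers} of a finite family $\cP$ of hyperplanes are the connected components of $\R^N\backslash\bigcup\cP$. They are open and convex. A \emph{flat} is an affine subspace of dimension $N-2$, hence a point if $N=2$. An \emph{arc} is a segment or a proper arc of a circle. An arc contained in a closed ball of radius $r$ has length at most $2\pi r$.

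For $x\neq 0$ we set $x^*=x/\|x\|^2$. This inversion maps arcs avoiding the origin to arcs. The Kelvin transform of $f$ is $f^*(x)=\|x\|^{2-N}f(x^*)$. Both the Kelvin transform and the operator $\cR=x\cdot\nabla$ preserve harmonicity.

By a \emph{germ} we mean the germ of a harmonic function, and by a \emph{continuation} of a germ we mean its analytic continuation along some path. Continuation is stable under small perturbations of the path, and the monodromy theorem holds.

If $Z$ is a finite union of flats, we use the following facts freely. Almost every translate of a given arc avoids $Z$. If $y\notin Z$, then $[x,y]$ avoids $Z$ for almost every $x$. The set $Z$ does not disconnect any connected open set. Finally, $Z$ is polar, hence removable for bounded harmonic functions \cite[Chapter~5]{Arm-Gar}.

\subsection{Classes of admissible conductivities}

\begin{defin}
We call $\mathcal{A}$ the class of positive functions $\gamma$ on $\R^N$ which are constant on each chamber of some finite family of hyperplanes, and such that $\gamma-1$ has compact support in $\Omega$. We identify functions that agree almost everywhere.

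We call $\mathcal{A}_{incl}\subset\mathcal{A}$ the class of functions $1+(k-1)\chi_D$, where $k>0$, $k\neq 1$, and $D\subset\Omega$ is a nonempty finite union of $N$-dimensional compact convex polytopes.
\end{defin}

A \emph{current} is any $g\in H^{-1/2}(\partial\Omega)$ with $\langle g,1\rangle=0$. The corresponding \emph{potential} $u\in H^1(\Omega)$ is the weak solution of \eqref{direct}, that is
$$\int_\Omega\gamma\nabla u\cdot\nabla\varphi=\langle g,\varphi\rangle\quad\text{for any }\varphi\in H^1(\Omega).$$
It is unique up to a constant, and it is continuous in $\Omega$ by the De Giorgi--Nash theorem.

We say that $\gamma\in\mathcal{A}$ is \emph{neutral} for $g$ if $u$ coincides near $\partial\Omega$ with a function harmonic in the whole of $\Omega$. A neutral conductivity is invisible, in the sense that it gives the same measurement as the homogeneous body.

\subsection{Preliminaries}

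\begin{lem}\label{collar}
\begin{enumerate}[a)]
\item Let $w$ be harmonic in $\Omega$ outside a compact subset of $\Omega$. If $w$ vanishes near one point of $\partial\Omega$, then it vanishes near the whole of $\partial\Omega$.
\item Let $u_1,u_2$ be the potentials of $\gamma_1,\gamma_2\in\mathcal{A}$ for the same current. If $u_1=u_2$ on a nonempty open subset $\Gamma$ of $\partial\Omega$, then $u_1=u_2$ near $\partial\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Each boundary point has arbitrarily small neighbourhoods whose intersection with $\Omega$ is connected. Hence the set of boundary points near which $w$ vanishes is open and closed in $\partial\Omega$, and a) follows.

The function $w=u_1-u_2$ has zero Cauchy data on $\Gamma$. Its extension by zero is therefore harmonic near a point of $\Gamma$, so it vanishes there. Now apply a).
\end{proof}

\begin{lem}\label{interface}
Let $B$ be a ball centred on a hyperplane $\Pi$, let $B^\pm$ be its two open halves, and let $T=T_\Pi$. Let $v\in H^1(B)$ solve $\mathrm{div}(\gamma\nabla v)=0$, where $\gamma=a>0$ in $B^+$ and $\gamma=b>0$ in $B^-$. Then $v|_{B^+}$ has a harmonic extension $h$ to $B$, and in $B^-$ we have
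\begin{equation}\label{twoformulas}
h=\frac{2b}{a+b}\,v+\frac{a-b}{a+b}\,v\circ T,\qquad
v=\frac{a+b}{2b}\,h+\frac{b-a}{2b}\,h\circ T.
\end{equation}
\end{lem}

\begin{proof}
In $B^+$ set $p=v-v\circ T$ and $q=av+b\,v\circ T$. Then $p$ vanishes on $\Pi$. Testing the equation with even functions shows that $q$ has zero normal derivative on $\Pi$. The odd extension of $p$ and the even extension of $q$ are thus harmonic in $B$, and we take $h=(q+bp)/(a+b)$. This gives the first formula. The second follows because $h\circ T=v\circ T$ in $B^-$.
\end{proof}

\begin{lem}\label{notneutral}
Let $\gamma\in\mathcal{A}$, $\gamma\not\equiv 1$, satisfy $\gamma\geq 1$ or $\gamma\leq 1$. Then $\gamma$ is not neutral for any current $g\neq 0$.
\end{lem}

\begin{proof}
Suppose that $u=U$ near $\partial\Omega$, with $U$ harmonic in $\Omega$. Then $\int\gamma\|\nabla u\|^2=\langle g,U\rangle=\int\|\nabla U\|^2$. Since $u-U$ has compact support, the two equations give
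$$\int_\Omega\|\nabla(u-U)\|^2=\int_\Omega(1-\gamma)\|\nabla u\|^2,\qquad
\int_\Omega\gamma\|\nabla(u-U)\|^2=\int_\Omega(\gamma-1)\|\nabla U\|^2.$$
One of the right-hand sides is nonpositive. Hence $\nabla u=\nabla U$, and this gradient vanishes on the open set where $\gamma\neq 1$. So $U$ is constant and $g=0$.
\end{proof}

The last lemma bounds the number of reflections along a path. It is a variant, with essentially the same proof, of a theorem of Sinai on billiards in a polyhedral angle \cite{Sin}.

Let $\cP$ be a finite family of hyperplanes, and let $Z_0$ be the union of the pairwise intersections of its members. Let $\sigma:[0,l]\to\R^N$ be an arc parametrized by length. A path $z$ is a \emph{folding of $\sigma$ with $r$ reflections} if there are times $0=s_0<s_1<\dots<s_{r+1}=l$ and hyperplanes $\Pi_1,\dots,\Pi_r\in\cP$ such that
$$z=T_{\Pi_i}\cdots T_{\Pi_1}\sigma\quad\text{on }[s_i,s_{i+1}],\qquad i=0,\dots,r,$$
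and $z$ arrives at $\Pi_i$ transversally at time $s_i$, for $i=1,\dots,r$. At all other times $z$ is free to cross the hyperplanes of $\cP$.

\begin{lem}\label{folding}
For any $L>0$ there is an integer $\kappa$, depending on $\cP$, $\Omega$ and $L$ only, such that any folding of an arc of length at most $L$ which stays in $\overline\Omega\backslash Z_0$ has at most $\kappa$ reflections.
\end{lem}

\begin{proof}
We argue by induction on the size of a subfamily $\mathcal{Q}\subset\cP$ containing all the $\Pi_i$. If $\mathcal{Q}=\{\Pi\}$, then $\sigma(s_i)\in\Pi$ for each $i$, and $\sigma$ is not contained in $\Pi$. So $r\leq 2$.

Let $\mathcal{Q}$ have at least two members. It is enough to split $[0,l]$ into a bounded number of closed intervals, on each of which $z$ misses some member of $\mathcal{Q}$. Indeed, on each such interval $z$ is a folding of an arc with respect to a smaller family.

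If $\bigcap\mathcal{Q}=\emptyset$, the sets $\R^N\backslash\Pi$, $\Pi\in\mathcal{Q}$, cover $\overline\Omega$. Intervals shorter than a Lebesgue number of this cover will do.

Otherwise, choose the origin in the subspace $E=\bigcap\mathcal{Q}\subset Z_0$. For $x\notin E$ let $\omega(x)$ be the normalized orthogonal projection of $x$ on $E^\perp$. The reflections $T_{\Pi_i}$ fix $E$ pointwise and act isometrically on $E^\perp$, so $\omega\circ z$ and $\omega\circ\sigma$ have the same length. Almost every hyperplane containing $E$ meets $\sigma$ in at most two points. By Crofton's formula on the sphere, this length is therefore at most $2\pi$. The sets $\R^N\backslash\Pi$, $\Pi\in\mathcal{Q}$, cover the unit sphere of $E^\perp$, and we conclude by using a Lebesgue number of this cover.
\end{proof}

\section{The main uniqueness results}\label{resultssec}

We fix a nonempty open subset $\Gamma$ of $\partial\Omega$ and a current $g$. Given $\gamma_1,\gamma_2\in\mathcal{A}$ with potentials $u_1,u_2$, we say that they \emph{give the same measurement} if $u_1-u_2$ is constant on $\Gamma$.

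\subsection{Polyhedral inclusions in a ball}

\begin{teo}\label{mainincl}
Let $N\geq 2$ and let $\Omega$ be a ball. Let $g\neq 0$ be band-limited or, more generally, let it coincide with a polynomial on some nonempty open subset of $\partial\Omega$.

If $\gamma_j=1+(k_j-1)\chi_{D_j}\in\mathcal{A}_{incl}$, $j=1,2$, give the same measurement, then $D_1=D_2$ and $k_1=k_2$.
\end{teo}

\subsection{General polyhedral conductivities}

\begin{teo}\label{maingeneral}
Let $N\geq 2$. Assume that $\partial\Omega$ has a nonempty relatively open subset $\Gamma_0$ contained in a sphere, and that $g$ coincides on $\Gamma_0$ with a polynomial $P$.

If $\gamma_1,\gamma_2\in\mathcal{A}$ are different and give the same measurement, then there is a harmonic polynomial $U$ such that, up to additive constants,
$$u_1=u_2=U\quad\text{near }\partial\Omega.$$
In particular, both conductivities are neutral for $g$. If moreover $P=0$, then $g=0$.
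\end{teo}

No relation between $\Gamma$ and $\Gamma_0$ is required.

\begin{cor}\label{maincor}
Let $\Omega$ and $g\neq 0$ be as in Theorem~\ref{maingeneral}, and let $\gamma_1,\gamma_2\in\mathcal{A}$ give the same measurement. Then $\gamma_1=\gamma_2$ in each of the following cases:
\begin{enumerate}[a)]
\item $\gamma_1\not\equiv 1$ and $\gamma_1-1$ does not change sign;
\item $g$ vanishes on $\Gamma_0$.
\end{enumerate}
\end{cor}

The next proposition shows that the exception in Theorem~\ref{maingeneral} does occur, and that Theorem~\ref{mainincl} is false for general currents, even for convex polyhedra.

\begin{prop}\label{examples}
\begin{enumerate}[a)]
\item For any $N\geq 2$ and any $\Omega$ there is $\gamma\in\mathcal{A}$, $\gamma\not\equiv 1$, which is neutral for the uniform current $\nu\cdot e_1$.
\item Let $N=2,3$ and $\Omega=B_{9/5}$. There are a number $k>1$ and a real-analytic current $g\neq 0$ for which
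$$\gamma_1=1+\chi_{[-1/10,1/10]^N}\quad\text{and}\quad\gamma_2=1+(k-1)\chi_{[-1,1]^N}$$
give the same measurement on the whole of $\partial\Omega$.
\end{enumerate}
\end{prop}

\begin{oss}
One may instead prescribe a voltage that is polynomial on $\Gamma_0$, and measure the current on $\Gamma$. Then two different conductivities with the same measurement are again neutral. The proof is the same, with the identity in place of $\cR$, and the integration at the end of Step~IV below becomes unnecessary.
\end{oss}

\section{The general geometric construction}\label{geomsec}

In this section we work under the hypotheses of Theorem~\ref{maingeneral}, with $\gamma_1\neq\gamma_2$. By Lemma~\ref{collar} we may assume that $u_1=u_2$ near $\partial\Omega$.

After a translation and a dilation, $\Gamma_0$ lies on the unit sphere. We may take $\Gamma_0$ connected. Every polynomial agrees on the sphere with a harmonic one \cite[Chapter~5]{ABR}, and $u_1$ is smooth up to $\Gamma_0$. So, changing the sign of $P$ if necessary, we may assume that $P$ is a harmonic polynomial and that
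\begin{equation}\label{bc}
\cR u_1-P=0\quad\text{on }\Gamma_0.
\end{equation}

Let $K$ be the closure of the subset of $\Omega$ where $\gamma_1\neq\gamma_2$ or $u_1\neq u_2$. It is a compact subset of $\Omega$. We fix a finite family $\cP$ of hyperplanes such that:
\begin{enumerate}[i)]
\item $\gamma_1$ and $\gamma_2$ are constant on each chamber;
\item each chamber whose closure meets $K$ is contained in $\Omega$;
\item the coordinate hyperplanes belong to $\cP$.
\end{enumerate}
The second property is obtained by adding a fine grid.

A chamber $C\subset\Omega$ is \emph{active} if $\gamma_1\neq\gamma_2$ on $C$ or $u_1\not\equiv u_2$ on $C$. Let $S$ be the union of the active chambers. Then $S\neq\emptyset$ and $\overline S\subset K$, so $u_1$ and $u_2$ are bounded on $S$.

For $n\geq 0$, let $W_n$ be the finite set of compositions of at most $n$ reflections in hyperplanes of $\cP$. It is closed under taking inverses. Let
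$$\cP_n=\{\Phi(\Pi):\ \Phi\in W_n,\ \Pi\in\cP\}.$$
We call \emph{flats of $Z_n$} the nonempty intersections of two different members of $\cP_n$, and $Z_n$ is their union. The sets $Z_n$ increase with $n$ and contain the origin.

A ball is an \emph{$n$-ball} if it meets no hyperplane of $\cP_n$, except possibly one through its centre. Every point outside $Z_n$ is the centre of an $n$-ball.

\subsubsection{Step I: reflecting the two potentials together}

\begin{lem}\label{closed}
Let $B$ be a $0$-ball centred on $\Pi\in\cP$, with halves $B^\pm$, and suppose $B^+\subset S$. For $j=1,2$, the function $u_j|_{B^+}$ has a harmonic extension to $B$. In $B^-$ this extension is a linear combination of $u_1\circ T_\Pi$, of $u_2\circ T_\Pi$ and, only when $B^-\subset S$, of $u_j$.
\end{lem}

\begin{proof}
By ii), $B\subset\Omega$. If $B^-\subset S$, use the first formula in \eqref{twoformulas}.

Otherwise $\gamma_1=\gamma_2$ and $u_1=u_2$ in $B^-$. Let $a_j$ be the value of $\gamma_j$ in $B^+$, and set
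$$p=u_1-u_2,\qquad q=a_1u_1-a_2u_2\quad\text{in }B^+.$$
By the transmission conditions, $p$ vanishes on $\Pi$ and $q$ has zero normal derivative on $\Pi$. So $p$ has an odd harmonic extension to $B$, and $q$ an even one.

If $a_1=a_2$, then $p$ would be both odd and even, hence zero, and the chamber containing $B^+$ would not be active. Thus $a_1\neq a_2$. The required extensions are $(q-a_2p)/(a_1-a_2)$ for $u_1$ and $(q-a_1p)/(a_1-a_2)$ for $u_2$.
\end{proof}

The point of the lemma is that the extension only involves values taken inside $S$. This motivates the following definition.

\begin{defin}
A germ $h$ has an \emph{$n$-representation} at $x$ if, near $x$, it is a finite sum
\begin{equation}\label{rep}
h=\sum_i c_i\,u_{j_i}\circ\Phi_i,\qquad c_i\in\R,\quad j_i\in\{1,2\},\quad\Phi_i\in W_n,\quad\Phi_i(x)\in S.
\end{equation}
It has \emph{order $n$} at $x$ if it has an $n$-representation at each point of a dense subset of a neighbourhood of $x$.

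A germ $F$ has \emph{radial order $n$} at $x$ if, near each point of a dense subset of a neighbourhood of $x$, we have $F=\cR h$ for some $h$ with an $n$-representation at that point.
\end{defin}

The dense subsets may be taken open, and order $n$ implies order $n+1$. Germs of finite order are closed under linear combinations and under composition with elements of $\bigcup_nW_n$.

\begin{lem}\label{local}
\begin{enumerate}[a)]
\item Let $h$ have order $n$ at a point of a chamber $Q$ of $\cP_n$. Then $h$ extends to $Q$ as a single sum \eqref{rep} in which each $\Phi_i(Q)$ lies in an active chamber. This extension is harmonic and bounded.
\item A germ of order $n$, or of radial order $n$, at a point of an $n$-ball extends harmonically to that ball.
\end{enumerate}
\end{lem}

\begin{proof}
Take a representation at a nearby point. For $\Phi_i\in W_n$, the connected set $\Phi_i(Q)$ meets no hyperplane of $\cP$, which gives a). The image of an $n$-ball under $\Phi_i$ is a $0$-ball. So b) follows by applying Lemma~\ref{closed} to each term.
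\end{proof}

\subsubsection{Step II: continuation along arcs}

\begin{prop}\label{continuation}
Given $n$, $\ell$ and $L$, there is $m\geq n$ with the following properties. Let $\sigma$ be a path made of at most $\ell$ arcs, each of length at most $L$.
\begin{enumerate}[a)]
\item If a germ of order $n$ at the initial point can be continued along $\sigma$, then its continuation has order $m$ at every point of $\sigma$. The same holds for the radial order.
\item If $\sigma$ avoids $Z_m$, then every germ of order $n$ at the initial point can be continued along $\sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
By iteration it suffices to treat one arc $\sigma:[0,l]\to\R^N$. Let $m=n+\kappa$, with $\kappa$ as in Lemma~\ref{folding}.

Assume first that $\sigma$ is in general position. By this we mean that it avoids $Z_m$, and meets the hyperplanes of $\cP_m$ only transversally, at times $0<t_1<\dots<t_q<l$. Put $t_0=0$ and $t_{q+1}=l$. We claim that a germ with an $n$-representation at $\sigma(0)$ continues along $\sigma$, and has an $m$-representation at $\sigma(l)$.

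By linearity we consider one term $u_j\circ\Phi$. We show by induction on $i$ that, for $s\in(t_i,t_{i+1})$, its continuation is a linear combination of terms $u_{j'}\circ\Psi$ with the following two properties:
\begin{itemize}
\item $\Psi(\sigma(s))\in S$;
\item $\Psi=T_{\Pi_r}\cdots T_{\Pi_1}\Phi$, where $\Pi_1,\dots,\Pi_r$ are the hyperplanes of a folding of $\Phi\circ\sigma|_{[0,s]}$ that stays in $\overline S\backslash Z_0$.
\end{itemize}
By Lemma~\ref{folding}, every such $\Psi$ belongs to $W_m$.

The case $i=0$ is clear. For the inductive step, consider one term. The point $\Psi(\sigma(t_{i+1}))$ is not in $Z_0$, since $\sigma$ avoids $Z_m$. If it lies on no hyperplane of $\cP$, we keep the term. Otherwise it lies on exactly one hyperplane $\Pi\in\cP$, which $\Psi\circ\sigma$ crosses transversally. Lemma~\ref{closed} then continues the term as a combination of
$$u_1\circ T_\Pi\Psi,\qquad u_2\circ T_\Pi\Psi,\qquad\text{and possibly}\quad u_{j'}\circ\Psi.$$
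Just after time $t_{i+1}$, each of these is evaluated in $S$. The first two correspond to a folding with one more reflection, and the third to the same folding. So all the new isometries belong to $W_m$, by Lemma~\ref{folding} applied on a slightly longer interval. Consequently the corresponding images of $\sigma$ meet no hyperplane of $\cP$ before time $t_{i+2}$. This proves the claim.

Now let $\sigma$ be arbitrary. For a dense set of small vectors $\tau$, the arc $\sigma+\tau$ is in general position and starts at a point where the given germ is represented. The claim, applied to these translates, proves a) at the endpoint of $\sigma$. For the radial order, we continue $h$ along $\sigma+\tau$ and then apply $\cR$. Taking subarcs gives a) at every point.

To prove b), suppose that the germ has been continued along $\sigma|_{[0,s)}$. Take an $m$-ball centred at $\sigma(s)$. By a), the continuation has order $m$ at the earlier points of $\sigma$. By Lemma~\ref{local}~b) it extends to this ball, and so it continues up to and past $\sigma(s)$.
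\end{proof}

In particular, every continuation of a germ of finite order has finite order. If a function harmonic in a ball has finite order at one point, then a single order works for the whole ball. Both statements hold for the radial order as well.

\subsubsection{Step III: from the active chambers to the boundary and back}

\begin{lem}\label{transfer}
Let $j\in\{1,2\}$, and let $h$ be the germ of $u_j$ at some point of $\Omega\backslash\bigcup\cP$. Assume that $h$ has finite order. Then, near each point of a dense open subset of $\Omega$, $u_j$ is a finite linear combination of germs $f\circ\Psi$, where $f$ is a continuation of $h$ and $\Psi\in\bigcup_nW_n$.
\end{lem}

\begin{proof}
Call such a combination a \emph{descendant} of $h$. Suppose that a function harmonic in a ball $B$ is a descendant near one point. The summands have finite order, so by Proposition~\ref{continuation} they continue along all segments in $B$ that start near that point and avoid a suitable $Z_m$. Hence the function is a descendant near every point of $B\backslash Z_m$.

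Let $B\subset\Omega$ be a $0$-ball, and suppose that $u_j$ is a descendant near some point of $B$. Then it is a descendant on a dense open subset of $B$. If $B$ meets no hyperplane, this is the previous remark. Otherwise we apply the remark to the harmonic extension given by Lemma~\ref{interface}, and pass to the other half of $B$ by the second formula in \eqref{twoformulas}. The lemma follows because $\Omega\backslash Z_0$ is connected.
\end{proof}

We use this lemma twice. The germ of $u_1$ at a point of $S$ has order $0$. Hence $u_1$ has finite order on a dense open subset of $\Omega$. We pick a point $\bar x\notin\bigcup\cP$ of this subset very close to $\Gamma_0$, and we call $u$ the common germ of $u_1$ and $u_2$ at $\bar x$.

By \eqref{bc} and the reflection principle for spheres \cite[Chapter~4]{ABR}, $\cR u-P$ extends across $\Gamma_0$ to a function that is odd under the Kelvin transform. Inverting paths, which may always be assumed to avoid the origin, we obtain the following symmetry:
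\begin{equation}\label{kelvin}
\begin{array}{c}
\text{if $f$ is a continuation of $u$ at a point $x\neq 0$, then}\\[2pt]
\hat f=P-(\cR f-P)^*\ \text{ is a continuation of $\cR u$ at $x^*$.}
\end{array}
\end{equation}
In particular, $\hat f$ has finite radial order.

Next we apply Lemma~\ref{transfer} to $u$, for $j=1$ and $j=2$. In each active chamber $C$ we find a ball $B_C\subset C$ where both $u_1$ and $u_2$ are finite sums of the form
\begin{equation}\label{back}
\sum c\,f\circ\Psi,\qquad\Psi\in W_{n_0}.
\end{equation}
Here each $f$ is a continuation of $u$, harmonic in the ball $B_f=\Psi(B_C)$. Shrinking $B_C$, we may assume that $0\notin\overline{B_f}$.

Let $\mathcal{F}$ be the finite list of all these functions $f$, each with its ball $B_f$. We fix $R_0\geq 1$ such that $\Psi(\overline\Omega)\subset B_{R_0}$ for all $\Psi\in W_{n_0}$.

\subsubsection{Step IV: towards infinity}

We now show that far from the origin the continuations of $u$ can be singular only on flats through the origin. It is essential that the radius $R$ below does not depend on $L$.

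\begin{lem}\label{far}
There is $R\geq R_0$ such that, for every $L>0$, there is an integer $m$ with the following property. Let $y_0$ satisfy $\|y_0\|>R$ and belong to no flat of $Z_m$ through the origin. Then there is a ball $V$, centred at $y_0$, for which the following holds.

Let $f\in\mathcal{F}$, $\xi\in B_f$, $\eta\in B_{R_0}$ and $\zeta\in V$, with $\|\zeta-\eta\|\leq L$. Assume that the segments $[\xi,\eta]$, $[\eta,\zeta]$ and $[\zeta,2\zeta]$ avoid $Z_m$. Then $f$ continues along $[\xi,\eta]\cup[\eta,\zeta]$, and the resulting germ $\tilde f$ extends harmonically to $V$.
\end{lem}

\begin{proof}
Choose $n$ such that each $f\in\mathcal{F}$ has order $n$ throughout $B_f$, and each $\hat f$ has radial order $n$ throughout the ball $B_f^*$. Starting each time from this $n$, we make the following choices.
\begin{itemize}
\item $m_1$ is given by Proposition~\ref{continuation} for six arcs of length at most $6R_0$.
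\item $\varepsilon\in(0,1)$ is so small that $\overline{B_\varepsilon}$ meets none of the balls $B_f$, and meets only those flats of $Z_{m_1}$ that contain the origin.
\item $m_2$ is given by Proposition~\ref{continuation} for six arcs of length at most $2\pi/\varepsilon$.
\item $R\geq R_0$ is so large that $B_{1/R}$ meets only those flats of $Z_{m_2}$ that contain the origin.
\end{itemize}
None of these depends on $L$. Given $L$, let $m\geq\max\{m_1,m_2\}$ be large enough for Proposition~\ref{continuation} to apply to three arcs of length at most $2R_0+L$.

Let $\sigma=[\xi,\eta]\cup[\eta,\zeta]$ be as in the statement, with $\|\zeta\|>R$. Then $f$ continues along $\sigma$. We claim that
\begin{equation}\label{uniformorder}
P-(\cR\tilde f-P)^*\ \text{ has radial order $m_2$ at }\zeta^*.
\end{equation}

We first move $\sigma$ away from the origin. For $0<s\leq\varepsilon$, let $\sigma_s$ be obtained from $\sigma$ by replacing each point $z$ with $\|z\|<s$ by $sz/\|z\|$. The paths $\sigma_s$ depend continuously on $s$ and have the same endpoints. Since $0\in Z_m$, we have $\sigma_s=\sigma$ for small $s$.

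Each $\sigma_s$ consists of at most six arcs, and the parts of these arcs in $\overline{B_{R_0}}$ have length at most $6R_0$. Each $\sigma_s$ avoids $Z_{m_1}$, because $Z_{m_1}$ is a cone inside $\overline{B_\varepsilon}$. Hence $f$ continues along every $\sigma_s$ up to the point where it leaves $\overline{B_{R_0}}$, and after that point $\sigma_s$ coincides with $\sigma$. By the monodromy theorem, $\tilde f$ is also the continuation of $f$ along $\sigma_\varepsilon$.

The inverted path $\sigma_\varepsilon^*$ consists of at most six arcs contained in $\overline{B_{1/\varepsilon}}$, so each has length at most $2\pi/\varepsilon$. The germ $\hat f$ continues along $\sigma_\varepsilon^*$, and the result is the germ in \eqref{uniformorder}. The claim follows from Proposition~\ref{continuation}~a).

Now let $y_0$ be as in the statement. A flat of $Z_{m_2}$ containing $y_0^*$ would contain the origin, by the choice of $R$, and hence it would contain $y_0$. So $y_0^*\notin Z_{m_2}$. Take an $m_2$-ball centred at $y_0^*$, so small that its image $V_1$ under the inversion is a ball outside $\overline{B_R}$. By \eqref{uniformorder} and Lemma~\ref{local}~b), whenever $\zeta\in V_1$ the germ $\cR\tilde f$ extends to a harmonic function $F$ in $V_1$.

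It remains to integrate along rays. The line through $0$ and $y_0$ meets $Z_m$ in finitely many points. So we can choose $\lambda\in(1,2)$ with
$$(\lambda-1)(\|y_0\|+1)\leq 1,\qquad[y_0,\lambda y_0]\subset V_1,\qquad\lambda y_0\notin Z_m.$$
Let $V$ be a ball centred at $y_0$, of radius less than $1$, such that $sV\subset V_1$ for $1\leq s\leq\lambda$ and such that $\lambda V$ is an $m$-ball.

If $\zeta\in V$, then $\tilde f$ continues along $[\zeta,\lambda\zeta]$ to a germ of order $m$. By Lemma~\ref{local}~b), this germ extends to a harmonic function $f_1$ in $\lambda V$. For $x$ near $\zeta$ we have
$$\tilde f(x)=f_1(\lambda x)-\int_1^\lambda F(sx)\,\frac{ds}{s},$$
and the right-hand side is harmonic in $V$.
\end{proof}

\subsubsection{Step V: returning to the edges}

\begin{prop}\label{edges}
There is a finite union $Y$ of affine subspaces of dimension at most $N-3$, empty if $N=2$, with the following property. For $j=1,2$ and any active chamber $C$, the function $u_j|_C$ extends harmonically to a neighbourhood of each point of $\overline C\backslash Y$.
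\end{prop}

\begin{proof}
The points outside $Z_0$ are covered by Lemma~\ref{closed}. So we fix a flat $E$ of $Z_0$, and we construct an exceptional set $Y_E\subset E$. The union of the sets $Y_E$ will be $Y$.

Let $e$ be a unit vector orthogonal to $E$, and let $L=R+R_0+2$. Let $m_0$ be given by Proposition~\ref{continuation} for germs of order $0$ and one arc of length $L$. Let $m$ be given by Lemma~\ref{far} for this $L$, and let $Z^0$ be the union of the flats of $Z_m$ through the origin. Set
$$\mathcal{G}=\{\Theta\in W_{m_0+n_0}:\ \dist(0,\Theta(E))>R\},\qquad
Y_E=\bigcup_{\Theta\in\mathcal{G}}E\cap\Theta^{-1}(Z^0).$$
For $\Theta\in\mathcal{G}$, the flat $\Theta(E)$ differs from every flat through the origin. Hence $Y_E$ is a finite union of affine subspaces of dimension at most $N-3$.

Let $x_0\in(\overline C\cap E)\backslash Y_E$. For each $\Theta\in\mathcal{G}$, Lemma~\ref{far} applies to $y_0=\Theta(x_0)$ and provides a ball $V_\Theta$. Choose $r\in(0,1)$ such that $\Theta(B_r(x_0))\subset V_\Theta$ for all $\Theta\in\mathcal{G}$. For almost every $x\in C\cap B_r(x_0)$, setting $y=x+Le$, we have:
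\begin{itemize}
\item $[x,y]$ avoids $Z_{m_0}$, and $y$ lies in a chamber of $\cP_{m_0}$;
\item for all $\Theta\in\mathcal{G}$, the segments $[\Theta(y),\Theta(x)]$ and $[\Theta(x),2\Theta(x)]$ avoid $Z_m$.
\end{itemize}
We fix such a point $x$, and continue the germ of $u_j$ from $x$ to $y$ along the segment. By Proposition~\ref{continuation} and Lemma~\ref{local}~a), the result is
\begin{equation}\label{aty}
\sum_ic_i\,u_{j_i}\circ\Phi_i\quad\text{near }y,
\end{equation}
where $\Phi_i\in W_{m_0}$ and $\Phi_i(y)$ lies in an active chamber $C_i$.

Consider one term of \eqref{aty}, and write $u_{j_i}$ in $B_{C_i}$ in the form \eqref{back}. For each summand $f\circ\Psi$, put $\Theta=\Psi\Phi_i$. Then $\Theta(y)\in\Psi(\Omega)\subset B_{R_0}$, and therefore
$$\dist(0,\Theta(E))\geq\dist(y,E)-\|\Theta(y)\|\geq L-1-R_0>R.$$
Thus $\Theta\in\mathcal{G}$, and in particular $\Theta(y)\notin Z_m$. We can then choose $\xi_i\in B_{C_i}$ such that $[\Psi(\xi_i),\Theta(y)]$ avoids $Z_m$ for all these summands.

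The segment $[\xi_i,\Phi_i(y)]$ lies in the convex set $C_i$, where $u_{j_i}$ is harmonic. Continuing \eqref{back} along it, we express $u_{j_i}\circ\Phi_i$ near $y$ as a linear combination of germs $f_\Theta\circ\Theta$. Here $f_\Theta$ is the continuation of some $f\in\mathcal{F}$ along $[\Psi(\xi_i),\Theta(y)]$.

Finally, we continue \eqref{aty} backwards along the segment, from $y$ to $x$. On the one hand, we recover the original germ of $u_j$ at $x$. On the other hand, each $f_\Theta$ is continued along $[\Theta(y),\Theta(x)]$. By Lemma~\ref{far}, with $\xi=\Psi(\xi_i)$, $\eta=\Theta(y)$ and $\zeta=\Theta(x)$, this continuation exists and extends harmonically to $V_\Theta$. So the germ of $u_j$ at $x$ extends harmonically to $B_r(x_0)$. The extension agrees with $u_j$ on the connected set $C\cap B_r(x_0)$.
\end{proof}

\section{Proofs of the uniqueness results}\label{proofssec}

\subsection{General polyhedral conductivities}

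\begin{proof}[Proof of Theorem~\ref{maingeneral}]
We keep the notation of Section~\ref{geomsec}. We first show that $u$ extends to an entire harmonic function.

The germ $u$ has some order $n$ throughout a small ball around $\bar x$. Fix $L>0$, and let $m$ be given by Proposition~\ref{continuation} for this $n$ and one arc of length $L$. Let $Y_m=\bigcup_{\Phi\in W_m}\Phi(Y)$. In the small ball choose a point $x_1$ outside $Y_m$ and outside the hyperplanes of $\cP_m$.

We claim that $u$ continues along every segment $[x_1,y]$ of length less than $L$ that avoids $Y_m$. Suppose that it has been continued up to, but not including, a point $x_0$ of the segment. A final portion of the segment before $x_0$ lies in a chamber $Q$ of $\cP_m$. By Proposition~\ref{continuation}~a) and Lemma~\ref{local}~a), on this portion the continuation is a sum \eqref{rep}, with each $\Phi_i(Q)$ contained in an active chamber $C_i$. Since $\Phi_i(x_0)\in\overline{C_i}\backslash Y$, each term extends to a neighbourhood of $x_0$ by Proposition~\ref{edges}. The claim follows.

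Continuation along segments now defines a harmonic function on the star-shaped open set
$$\{y\in B_L(x_1):\ [x_1,y]\cap Y_m=\emptyset\}.$$
This set contains $B_L(x_1)\backslash Z'$ for some finite union $Z'$ of flats. For each chamber $Q$ of $\cP_m$, the set $(Q\cap B_L(x_1))\backslash Z'$ is connected, so the function is bounded on it by Lemma~\ref{local}~a). There are finitely many chambers, hence the function is bounded and $Z'$ is removable.

Thus $u$ extends harmonically to $B_L(x_1)$. As $L$ is arbitrary, $u$ extends to an entire harmonic function $U$. By Lemma~\ref{collar}~a), $u_1=u_2=U$ near $\partial\Omega$.

By \eqref{bc}, the entire harmonic function $\cR U-P$ vanishes on $\Gamma_0$. By analyticity it vanishes on the unit sphere. By the maximum principle it vanishes in the unit ball, and so in $\R^N$. Expanding $U$ in homogeneous harmonic polynomials, we see from $\cR U=P$ that $U$ is a polynomial. If $P=0$, then $U$ is constant and $g=0$.
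\end{proof}

\subsection{Polyhedral inclusions}

\begin{proof}[Proof of Corollary~\ref{maincor} and Theorem~\ref{mainincl}]
Suppose that $\gamma_1\neq\gamma_2$. By Theorem~\ref{maingeneral}, $\gamma_1$ is neutral for $g$. In case a) of the corollary this contradicts Lemma~\ref{notneutral}. In case b) we may take $P=0$, and we obtain $g=0$, again a contradiction.

Under the hypotheses of Theorem~\ref{mainincl}, case a) applies and gives $\gamma_1=\gamma_2$ almost everywhere. Each $D_j$ is the support of $\gamma_j-1$, so $D_1=D_2$. Then $k_1=k_2$.
\end{proof}

\subsection{The examples}

\begin{proof}[Proof of Proposition~\ref{examples} a)]
By translation and dilation, it suffices to construct $\gamma$ and a solution $u$ in $\R^N$ with $\gamma=1$ and $u=x_1$ outside the set $O=\{\sum_i|x_i|<1\}$.

Fix $0<a<1/N$. For $x\in O$, let $t(x)\in(0,1]$ be the unique solution of
$$t+\sum_i(|x_i|-at)_+=1,$$
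and set $t=0$ outside $O$. The function $t$ is continuous and piecewise affine. For a small $\varepsilon\neq 0$ we define
$$u(x)=x_1+\varepsilon\,\mathrm{sgn}(x_1)\min\{|x_1|,at(x)\}.$$

For $I\subset\{1,\dots,N\}$, let $O_I$ be the polyhedral subset of $O$ where $|x_i|>at$ exactly for $i\in I$. Write $n=|I|$, $e_I=\sum_{i\in I}e_i$ and $s_n=\varepsilon a/(1-na)$. On $O_I$ we set $\gamma=\alpha_n$ if $1\in I$, and $\gamma=\beta_n$ if $1\notin I$.

By symmetry we may work in the positive orthant. There $t=(1-x\cdot e_I)/(1-na)$ on $O_I$, so that
$$\nabla u=e_1-s_ne_I\quad\text{if }1\in I,\qquad\nabla u=(1+\varepsilon)e_1\quad\text{if }1\notin I.$$
The coordinate hyperplanes are not interfaces. The only interfaces are the outer face, which bounds $O_{\{1,\dots,N\}}$, and the faces between $O_I$ and $O_{I\cup\{l\}}$, $l\notin I$, which have normal $(1-na)e_l+ae_I$.

If $1\notin I\cup\{l\}$, the normal flux vanishes on both sides. On the other faces the normal flux is continuous precisely when
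\begin{align*}
\alpha_N(1-Ns_N)&=1,\\
\alpha_n\,a(1-ns_n)&=\alpha_{n+1}(a-s_{n+1}),&&1\leq n<N,\\
\beta_n(1+\varepsilon)(1-na)&=\alpha_{n+1}(1-na-s_{n+1}),&&0\leq n<N.
\end{align*}
For small $\varepsilon\neq 0$ these equations determine positive numbers $\alpha_n$ and $\beta_n$, with $\alpha_N\neq 1$. Then $\mathrm{div}(\gamma\nabla u)=0$ in $\R^N$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{examples} b)]
Let $Q=(-1,1)^N$ and $D_1=[-1/10,1/10]^N$. Note that $\overline Q\subset\Omega$. For $f\in H^{1/2}(\partial Q)/\R$, let $v_f$ be its harmonic extension to $Q$, and let $w_f$ be its extension solving the equation with conductivity $\gamma_1$. Consider the quadratic forms
$$E_0(f)=\int_Q\|\nabla v_f\|^2,\qquad E_1(f)=\int_Q\gamma_1\|\nabla w_f\|^2.$$
By the Dirichlet principle,
$$0\leq E_1(f)-E_0(f)\leq\int_{D_1}\|\nabla v_f\|^2.$$
By interior estimates, the form $E_1-E_0$ is therefore compact with respect to $E_0$. It is not zero, since equality of the two energies forces $w_f=v_f$ and $\nabla v_f=0$ on $D_1$. So there are $k>1$ and a nonconstant $f$ such that the associated bilinear forms satisfy $E_1(f,\cdot)=kE_0(f,\cdot)$.

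The function $p=w_f-v_f$ vanishes on $\partial Q$, and $q=w_f-kv_f$ has zero normal derivative on $\partial Q$. Extend them to $\R^N$ by repeated odd and even reflections, respectively. The extensions are harmonic outside the cubes $2z+D_1$, $z\in\mathbb{Z}^N$. For $z\neq 0$ these cubes do not meet $\overline\Omega$.

Hence $u_1=(kp-q)/(k-1)$, which equals $w_f$ in $Q$, solves the equation with conductivity $\gamma_1$ in a neighbourhood of $\overline\Omega$. Its current $g$ is real-analytic and nonzero. Define $u_2=v_f$ in $Q$ and $u_2=u_1$ in $\Omega\backslash Q$. Since $E_1(f,\cdot)=kE_0(f,\cdot)$, the function $u_2$ is the potential of $\gamma_2$ for the same current $g$, and $u_2=u_1$ on $\partial\Omega$.
\end{proof}

\end{document}
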